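\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gl}{\widehat{\mathfrak{gl}}_r}
\newcommand{\asl}{\widehat{\mathfrak{sl}}_r}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\bn}{\boldsymbol\nu}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\sS}{\mathsf S}
\newcommand{\GK}{\mathrm{GK}}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Demazure Type Modules and Positivity for Cylindric Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

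\begin{abstract}
We prove the positivity conjecture of Corteel, Dousse and Uncu on cylindric partitions of rank three. We also prove its analogue in rank $r$ and level $d$ whenever $r/\gcd(r,d)$ or $d/\gcd(r,d)$ is a prime power. The series in question are realized as characters of modules coming from a tensor product of level one Fock spaces. We show that these modules are free over a polynomial ring inside the principal Heisenberg algebra.
\end{abstract}

\keywords{cylindric partitions; Rogers--Ramanujan identities; Demazure modules; loop Schur functions}
\subjclass[2020]{05A17, 11P84, 17B67, 13C14}

\maketitle

\section{Introduction}

Let $c=(c_0,\dots,c_{r-1})$ be a sequence of nonnegative integers with sum $d\ge1$. In \cite{GK}, Gessel and Krattenthaler introduced the cylindric partitions of profile $c$, rank $r$ and level $d$. These are plane partitions drawn on a cylinder (see Section~\ref{ss:cyl}). Put
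\[
\GK_c(z,q)=\sum_\pi z^{\max(\pi)}q^{|\pi|},\qquad
(zq;q)_\infty\,\GK_c(z,q)=\sum_{n\ge0}R_{n,c}(q)z^n,
\]
where $\max(\pi)$ is the largest entry of $\pi$, $|\pi|$ is the sum of its entries, and $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$. The series $\GK_c(1,q)$ is an infinite product \cite{Bo}, so the second formula at $z=1$ is an identity of Rogers--Ramanujan type. For $(r,d)=(2,3)$ it gives the two classical identities, with $R_{n,c}=q^{n^2}/(q;q)_n$ or $q^{n^2+n}/(q;q)_n$.

Corteel, Dousse and Uncu predicted that the summands have a similar positive form in rank three.

\begin{Conjecture}[{\cite[Conjecture~4.2]{CDU}, \cite[Conjecture~2.7]{W1}}]\label{conj}
If $r=3$ and $3\nmid d$, then $(q;q)_nR_{n,c}(q)$ is a polynomial with nonnegative coefficients. Its value at $q=1$ is $\big(\frac16(d+1)(d+2)-1\big)^n$.
\end{Conjecture}

The same question is asked in any rank for $(q^\ell;q^\ell)_nR_{n,c}(q)$, where $\ell=\gcd(r,d)$; compare \cite{W1}.

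Positivity in Conjecture~\ref{conj} is known for $d\le5$, through explicit formulas \cite{CW,CDU,W1}. In \cite{W1}, Warnaar conjectured positive formulas for special profiles of higher level, and reported a proof by Welsh of the polynomiality and of the value at $q=1$. Sum sides of Andrews--Schilling--Warnaar type are available in all levels \cite{W2}, but they do not exhibit the positivity. Kur\c sung\"oz and \"Omr\"uuzun Seyrek \cite{KS} proved a related result. If $F_n(q)$ counts the cylindric partitions with entries at most $n$, then $(q^r;q^r)_nF_n(q)$ has nonnegative coefficients. To our knowledge, Conjecture~\ref{conj} has remained open.

In this paper we prove Conjecture~\ref{conj} for all levels and profiles. More generally, we show that $(q^\ell;q^\ell)_nR_{n,c}(q)$ and $(q^\ell;q^\ell)_nF_n(q)$ are polynomials with nonnegative coefficients whenever $r/\ell$ or $d/\ell$ is a prime power (Corollary~\ref{cor:main}). This includes every level in each rank $r\le5$. For the remaining pairs $(r,d)$ we obtain positivity only with a larger denominator (Corollary~\ref{cor:any}).

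Our first step resembles the method of Naoi \cite{N}. He determines the graded limit of a minimal affinization by squeezing it between two modules. One is given by relations. The other is a generalized Demazure module, generated by a tensor product of extremal vectors. We use a squeeze of dimensions in a tensor product of $d$ Fock spaces of $\gl$. It yields a module $N_n$ with character $F_n$ and an explicit basis (Theorem~\ref{thm:basis}).

Two further steps lead to positivity. First, a Koszul complex built from the principal Heisenberg algebra cuts out a submodule of $N_n$ with character $R_{n,c}$ (Theorem~\ref{thm:exact}). Second, a reduction modulo a prime produces a system of parameters of the required degrees (Theorem~\ref{thm:free}).

Several ingredients come from elsewhere. Loop Schur functions are due to Lam and Pylyavskyy \cite{LP}. Cylindric multipartitions index the crystals of $\asl$-modules \cite{JMMO,T}. Theorem~\ref{thm:basis}(iii) is a version of the freeness of global Demazure modules \cite{DFF}. The use of the principal Heisenberg algebra for Rogers--Ramanujan identities goes back to Lepowsky and Wilson \cite{LW}. Etingof, Gorsky and Losev \cite{EGL} deduced the positivity of torus knot invariants from the Cohen--Macaulay property, and our last step is of the same kind.

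Section~\ref{s:pre} fixes notation and recalls the known results that we need. The main theorems and their corollaries are stated in Section~\ref{s:main}, and the theorems are proved in Section~\ref{s:proof}.

\section{Preliminaries}\label{s:pre}

All vector spaces are over $\C$. For a graded space $M$ with finite-dimensional pieces $M_D$, we write $\ch M=\sum_Dq^D\dim M_D$. Duals are graded duals.

\subsection{Cylindric partitions}\label{ss:cyl}

We index $c$ by $\Z/r$. Let $\cP=(\Z/r)\times\Z_{>0}$, with the partial order generated by
\[
(i,j)<(i,j+1),\qquad (i,j)<(i+1,j+c_{i+1}).
\]
A \emph{cylindric partition} of profile $c$ is an order-reversing map $\pi\colon\cP\to\Z_{\ge0}$ with finite support. The finite order ideals of $\cP$ are the sets $\{(i,j)\mid j\le\alpha_i\}$, where $\alpha$ runs over
\[
J=\{\alpha\in\Z_{\ge0}^{\Z/r}\mid \alpha_{i+1}\le\alpha_i+c_{i+1}\text{ for all }i\}.
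\]
Thus $J$ is a distributive lattice under the componentwise order, with rank function $|\alpha|=\sum_i\alpha_i$. It contains $\delta=(1,\dots,1)$.

Let $\cC_n$ be the set of multichains $\ba=(\alpha^1\ge\dots\ge\alpha^n)$ in $J$, and put
\[
|\ba|=\sum_k|\alpha^k|,\qquad \mu(\ba)=(|\alpha^1|,\dots,|\alpha^n|).
\]
The level sets $\{\pi\ge k\}$ identify $\cC_n$ with the cylindric partitions with entries at most $n$. Hence $F_n(q)=\sum_{\ba\in\cC_n}q^{|\ba|}$ and $\sum_nF_nz^n=\GK_c(z,q)/(1-z)$. Euler's expansion of $(z;q)_\infty$ gives
\begin{equation}\label{eq:R}
R_{n,c}(q)=\sum_{j=0}^n(-1)^j\frac{q^{\binom j2}}{(q;q)_j}F_{n-j}(q).
\end{equation}

The arrows $(i,j)\to(i+1,j+c_{i+1})$ divide $\cP$ into $d$ infinite \emph{strands}, which start at the points $(a,j)$ with $1\le j\le c_a$. Number the strands by $b=1,\dots,d$, and let $a_b\in\Z/r$ be the first coordinate of the starting point of the $b$-th strand. The ideal $\alpha\in J$ meets this strand in an initial segment. Its length $m_b(\alpha)$ is an increasing function of $\alpha$.

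Let $\varepsilon_i$ $(i\in\Z/r)$ be the unit vectors, and set $\gamma_a(m)=\varepsilon_a+\varepsilon_{a+1}+\dots+\varepsilon_{a+m-1}$. Then
\begin{equation}\label{eq:strands}
\alpha=\sum_{b=1}^d\gamma_{a_b}(m_b(\alpha)).
\end{equation}
Conversely, every sum $\sum_b\gamma_{a_b}(m_b)$ lies in $J$, because $\gamma_a(m)_{i+1}\le\gamma_a(m)_i+\delta_{i+1,a}$. For $\ba\in\cC_n$ we define a $d$-tuple of partitions $\bl(\ba)=(\lambda^1,\dots,\lambda^d)$ by $\lambda^b_k=m_b(\alpha^k)$.

Exchanging the $d$ strands with the $r$ chains $\{i\}\times\Z_{>0}$ identifies $\cP$ with the poset of a profile $c'$ of rank $d$ and level $r$. This is the level-rank duality $\GK_c=\GK_{c'}$; see \cite{W1}. If $r=1$, then $\GK_c=1/(zq;q)_\infty$ and all our positivity statements are trivial. We assume $r\ge2$ from now on.

\subsection{Fock spaces}

We refer to \cite{KR} for the facts in this paragraph. Let $\gl$ be the standard central extension of the Lie algebra of $r$-periodic $\Z\times\Z$ matrices with finitely many nonzero diagonals. These matrices act on the space with basis $(u_m)_{m\in\Z}$. Let $\sS$ be the ring of symmetric functions, with the inner product for which the Schur functions $s_\lambda$ are orthonormal. The adjoint of an operator is denoted by $\perp$. For $a\in\Z$, the identification
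\[
s_\lambda=u_{a+\lambda_1-1}\wedge u_{a+\lambda_2-2}\wedge\cdots
\]
makes $\sS$ an integrable $\gl$-module $\sS_a$ of level one. Give the box $(i,j)$ the \emph{color} $a+j-i\in\Z/r$. The Chevalley generator $f_i$ adds a box of color $i$, and $1$ is a highest weight vector of weight $\Lambda_a$. Let $Y$ be the shift $u_m\mapsto u_{m+1}$. For $k>0$, the matrix $Y^k$ acts as multiplication by the power sum $p_k$, and $Y^{-k}$ acts as $p_k^\perp$.

Set
\[
\cF=\sS_{a_1}\otimes\dots\otimes\sS_{a_d},\qquad v=1\otimes\dots\otimes1,\qquad V=U(\gl)v.
\]
The space $\cF$ is a graded ring, with orthonormal basis $s_{\bl}=s_{\lambda^1}\otimes\dots\otimes s_{\lambda^d}$. We write $p_k^{(b)}$ for $p_k$ in the $b$-th factor, and put
\[
P_k=\sum_{b=1}^dp_k^{(b)},\qquad \cA=\C[P_1,P_2,\dots].
\]
Thus $Y^k$ and $Y^{-k}$ act on $\cF$ as $P_k$ and $P_k^\perp$.

\begin{Theorem}[\cite{T,FW}]\label{thm:char}
Let $\chi_c(q)$ be the principally graded character of the simple $\asl$-module of highest weight $\sum_ic_i\Lambda_i$, normalized to have constant term $1$. Then $\GK_c(1,q)=\chi_c(q)/(q^r;q^r)_\infty$.
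\end{Theorem}

The vector $v$ is a highest weight vector and satisfies the relations $f_i^{c_i+1}v=0$, which define this simple module. Also $V=\C[P_r,P_{2r},\dots]\,U(\asl)v$. Therefore, coefficientwise,
\begin{equation}\label{eq:upper}
\ch V\le\GK_c(1,q).
\end{equation}

\subsection{Loop Schur functions}

For $x=(x_i)_{i\in\Z/r}$, let $Y_x$ be the matrix $u_m\mapsto x_{m+1}u_{m+1}$, and set
\[
g(x)=\exp\Big(\sum_{k\ge1}Y_x^k/k\Big).
\]
This is a power series in $x$ with coefficients in $U(\gl)$. On $\sS_a$ we have
\begin{equation}\label{eq:pieri}
g(x)s_\nu=\sum_{\lambda/\nu\text{ a horizontal strip}}\Big(\prod_{\square\in\lambda/\nu}x_{\mathrm{color}(\square)}\Big)s_\lambda .
\end{equation}
Indeed, for $x=(1,\dots,1)$ this is Pieri's rule. The general case follows on conjugating by the operator $s_\lambda\mapsto\big(\prod_{\square\in\lambda}x_{\mathrm{color}(\square)}\big)s_\lambda$.

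Take variables $x_{k,i}$ for $k\ge1$ and $i\in\Z/r$. Put
\[
g_k=g\big((x_{k,i+k-1})_{i\in\Z/r}\big),\qquad G_n=g_n\cdots g_1,\qquad t_k=\prod_ix_{k,i}.
\]
By \eqref{eq:pieri}, the coefficient of $s_\lambda$ in $G_n1\in\sS_a[[x]]$ is the loop Schur function \cite{LP}
\[
s^{(a)}_\lambda=\sum_T\prod_{(i,j)\in\lambda}x_{T(i,j),\,a+j-i+T(i,j)-1}.
\]
Here $T$ runs over the semistandard tableaux of shape $\lambda$ with entries at most $n$. The sum is zero if $\lambda$ has more than $n$ parts.

For $\bb=(\beta^1,\dots,\beta^n)$ write $x^{\bb}=\prod_{k,i}x_{k,i}^{\beta^k_i}$. The \emph{multidegree} of this monomial is $(|\beta^1|,\dots,|\beta^n|)$. We compare multidegrees lexicographically, and ``lower terms'' are monomials of strictly smaller multidegree. If $\lambda$ has at most $n$ parts, the tableau $T(i,j)=i$ is the unique one of largest content. Hence
\begin{equation}\label{eq:lead1}
s_\lambda^{(a)}=x^{(\gamma_a(\lambda_1),\dots,\gamma_a(\lambda_n))}+\text{lower terms}.
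\end{equation}

\subsection{Cohen--Macaulay modules}

The face ring $\C[J]$ has basis $\bigsqcup_n\cC_n$. The product of two multichains is their union as multisets if that is a multichain, and is zero otherwise. This ring is graded by $n$ and by $|\ba|$. For $k\ge0$, let $\vartheta_k\in\C[J]$ be the sum of the elements of $J$ of rank $k$.

\begin{Lemma}\label{lem:face}
The Koszul complex of $\vartheta_0,\vartheta_1,\dots$ on $\C[J]$ has no homology in positive homological degree.
\end{Lemma}

\begin{proof}
In total degree at most $D$, where $\ba$ has degree $|\ba|$ and $\vartheta_k$ has degree $k$, the complex is unchanged when $J$ is replaced by the interval $[0,D\delta]$. The order complex of a finite distributive lattice is shellable \cite{Bj}. So its face ring is Cohen--Macaulay, and the rank sums form a system of parameters \cite[Chapter~III, Sections~2 and~4]{St}. They are therefore a regular sequence.
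\end{proof}

\begin{Lemma}\label{lem:CM}
Let $\theta_1,\dots,\theta_n,\theta'_1,\dots,\theta'_n$ be commuting homogeneous operators of positive degree on a graded space $M$. Suppose that $M$ is free of finite rank over the polynomial ring $\C[\theta']$, and finitely generated over $\C[\theta]$. Then $M$ is free over the polynomial ring $\C[\theta]$.
\end{Lemma}

\begin{proof}
We may assume $M\ne0$. Then $M$ is a Cohen--Macaulay $\C[\theta,\theta']$-module of dimension $n$, and $\theta$ is a system of parameters for it. Apply \cite[Chapter~I, Section~5]{St}.
\end{proof}

\section{Main theorems and corollaries}\label{s:main}

\subsection{Main theorems}

Define a graded linear map
\[
\varphi_n\colon\cF\to\C[x_{k,i}\mid 1\le k\le n,\ i\in\Z/r],\qquad \varphi_n(f)=\langle f,G_nv\rangle,
\]
and let $N_n$ be its image. Since $G_n$ acts on $\cF$ as $G_n\otimes\dots\otimes G_n$, we have
\[
\varphi_n(s_{\bl})=\prod_{b=1}^ds^{(a_b)}_{\lambda^b}.
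\]
The dual of $N_n$ is $V_n=(\ker\varphi_n)^\perp$. This is the span of the coefficients of $G_nv$, so $V_n\subseteq V$. It plays the role of a Demazure submodule of $V$. For $\ba\in\cC_n$, put $S_{\ba}=\varphi_n(s_{\bl(\ba)})$.

\begin{Theorem}\label{thm:basis}\leavevmode
\begin{enumerate}
\item[(i)] The $S_{\ba}$ $(\ba\in\cC_n)$ form a basis of $N_n$. In particular $\ch N_n=F_n(q)$.
\item[(ii)] The kernel of $\varphi_n$ is stable under $\cA$, so $N_n$ is an $\cA$-module. The element $P_{rk}$ acts on $N_n$ as multiplication by $d(t_1^k+\dots+t_n^k)$.
\item[(iii)] $N_n$ is free of rank $\binom{d+r-1}{d}^n$ over $\C[t_1,\dots,t_n]^{\mathfrak S_n}$.
\end{enumerate}
\end{Theorem}

For $n\ge1$, let $\rho$ be the substitution $x_{n,i}=z$ $(i\in\Z/r)$. On $\cF$ we have
\[
g(z,\dots,z)=\Gamma(z):=\exp\Big(\sum_{k\ge1}P_kz^k/k\Big).
\]
Hence $\rho\varphi_n=\varphi_{n-1}\Gamma(z)^\perp$. The operator $\Gamma(z)^\perp$ is the ring homomorphism $p_k^{(b)}\mapsto p_k^{(b)}+z^k$. Therefore $\rho=\sum_k\rho_kz^k$ maps $N_n$ to $N_{n-1}[z]$, and
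\begin{equation}\label{eq:rho}
\rho P_k=(P_k+dz^k)\rho .
\end{equation}
Let $N_n^+\subseteq N_n$ be the kernel of $\rho$, and let $N_0^+=N_0=\C$.

For $0\le j\le n$, put $C^j=N_{n-j}\otimes\bigwedge^j\C[z]$. We identify $\bigwedge^j\C[z]$ with the alternating polynomials in $z_1,\dots,z_j$, and let $P_k$ act on $C^j$ as $P_k\otimes1+1\otimes d(z_1^k+\dots+z_j^k)$. Define
\[
\partial\colon C^j\to C^{j+1},\qquad \partial(f\otimes\omega)=\sum_{k\ge0}\rho_k(f)\otimes(z^k\wedge\omega).
\]
This map is $\cA$-linear by \eqref{eq:rho}. The coefficients of $\Gamma(z)^\perp$ commute with each other, so $\partial^2=0$.

\begin{Theorem}\label{thm:exact}
The sequence of graded $\cA$-modules
\[
0\to N_n^+\to C^0\to C^1\to\dots\to C^n\to0
\]
is exact. In particular $\ch N_n^+=R_{n,c}(q)$.
\end{Theorem}

Recall that $\ell=\gcd(r,d)$. For a prime $p$, let $m(p)$ be the quotient of $r$ by the largest power of $p$ that divides $r/\ell$.

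\begin{Theorem}\label{thm:free}
Let $p$ be a prime and $m=m(p)$. There are homogeneous elements $\theta_1,\dots,\theta_n\in\cA$ of degrees $m,2m,\dots,nm$ such that $N_n$ and $N_n^+$ are free of finite rank over $\C[\theta_1,\dots,\theta_n]$.
\end{Theorem}

\subsection{Corollaries}

\begin{Corollary}\label{cor:any}
Let $c$ be any profile, $p$ a prime, and $m=m(p)$. Then
\[
(q^m;q^m)_nF_n(q)\qquad\text{and}\qquad(q^m;q^m)_nR_{n,c}(q)
\]
are polynomials with nonnegative integer coefficients. Their values at $q=1$ are $(m\kappa)^n$ and $(m\kappa-m)^n$, where $\kappa=\frac1{d+r}\binom{d+r}{r}$.
\end{Corollary}

\begin{proof}
By Theorems~\ref{thm:basis}--\ref{thm:free}, the two series are the characters of the finite-dimensional spaces $N_n/\sum_k\theta_kN_n$ and $N_n^+/\sum_k\theta_kN_n^+$.

By Theorem~\ref{thm:basis}(iii), $(q^r;q^r)_nF_n$ is a polynomial with value $\binom{d+r-1}{d}^n=(r\kappa)^n$ at $q=1$. This gives the first value. By \eqref{eq:R}, the second value is $\sum_j(-1)^j\binom njm^j(m\kappa)^{n-j}=(m\kappa-m)^n$.
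\end{proof}

\begin{Corollary}\label{cor:main}
Suppose that $r/\ell$ or $d/\ell$ is a power of a prime, the value $1$ being allowed. Then $(q^\ell;q^\ell)_nF_n(q)$ and $(q^\ell;q^\ell)_nR_{n,c}(q)$ are polynomials with nonnegative coefficients. Their values at $q=1$ are $(\ell\kappa)^n$ and $(\ell\kappa-\ell)^n$. In particular, Conjecture~\ref{conj} holds.
\end{Corollary}

\begin{proof}
The number $\kappa$ is symmetric in $r$ and $d$. By level-rank duality we may therefore assume that $r/\ell$ is a power of a prime $p$. Then $m(p)=\ell$. For Conjecture~\ref{conj}, take $r=p=3$ and $\ell=1$, so that $\kappa=\frac16(d+1)(d+2)$.
\end{proof}

\begin{Remark}
We do not prove positivity with the denominator $(q^\ell;q^\ell)_n$ when $r/\ell$ and $d/\ell$ both have two or more distinct prime factors. The smallest such pair is $\{r,d\}=\{14,15\}$. Theorems~\ref{thm:basis} and~\ref{thm:exact} hold there too. What fails is the analogue of Lemma~\ref{lem:param} for degrees $\ell,2\ell,\dots,n\ell$, since a sum of $d$ roots of unity of order dividing $r$ can then vanish. Our proof also gives no explicit multisum for the polynomials in Corollary~\ref{cor:main}.
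\end{Remark}

\section{Proofs of main theorems}\label{s:proof}

\subsection{Proof for the basis of $N_n$}\label{ss:basis}

Let $\bl$ be a $d$-tuple of partitions with at most $n$ parts each, and put $\beta^k=\sum_b\gamma_{a_b}(\lambda^b_k)$. Then $\bb=(\beta^1,\dots,\beta^n)$ lies in $\cC_n$, and $\mu(\bb)=\sum_b\lambda^b$. By \eqref{eq:lead1},
\begin{equation}\label{eq:lead}
\varphi_n(s_{\bl})=x^{\bb}+\text{lower terms}.
\end{equation}
If $\bl=\bl(\ba)$, then $\bb=\ba$ by \eqref{eq:strands}. Hence the $S_{\ba}$ are linearly independent.

Fix a degree $D$, and choose $n'\ge\max(n,D)$. This independence and \eqref{eq:upper} give
\[
\#\{\ba\in\cC_{n'}\mid|\ba|=D\}\le\dim(N_{n'})_D=\dim(V_{n'})_D\le\dim V_D\le\#\{\pi\mid|\pi|=D\}.
\]
The two ends are equal, because a cylindric partition of weight $D$ has entries at most $n'$. Therefore $(V_{n'})_D=V_D$, and the $S_{\ba}$ with $\ba\in\cC_{n'}$ and $|\ba|=D$ form a basis of $(N_{n'})_D$.

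Setting $x_{k,i}=0$ for $k>n$ maps $N_{n'}$ onto $N_n$. If $\ba$ has more than $n$ nonzero terms, then some component of $\bl(\ba)$ has more than $n$ parts, and $S_{\ba}$ is sent to $0$. Otherwise $S_{\ba}$ is sent to the corresponding element of $N_n$. This proves Theorem~\ref{thm:basis}(i).

Now expand $\varphi_n(s_{\bl})$ in this basis and compare the terms of largest multidegree with \eqref{eq:lead}. We obtain
\begin{equation}\label{eq:straight}
\varphi_n(s_{\bl})\in S_{\bb}+\sum_{\mu(\ba)<\mu(\bb)}\C S_{\ba}.
\end{equation}

\subsection{Proof for the module structure of $N_n$}

Let $\cF_n\subseteq\cF$ be spanned by the $s_{\bl}$ all of whose components have at most $n$ parts.

\begin{Lemma}\label{lem:Vn}
We have $V_n=V\cap\cF_n$.
\end{Lemma}

\begin{proof}
The inclusion $V_n\subseteq V\cap\cF_n$ holds since $s_\lambda^{(a)}=0$ when $\lambda$ has more than $n$ parts. Take $D$ and $n'$ as in Section~\ref{ss:basis}. A vector $w\in V_D=(V_{n'})_D$ is determined by the numbers $\langle s_{\bl(\ba)},w\rangle$ with $\ba\in\cC_{n'}$ and $|\ba|=D$. If $w\in\cF_n$, these numbers vanish whenever $\ba$ has more than $n$ nonzero terms. Hence $\dim(V\cap\cF_n)_D\le\#\{\ba\in\cC_n\mid|\ba|=D\}=\dim(V_n)_D$.
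\end{proof}

The operator $P_k^\perp$ preserves $V$ because it comes from $\gl$. It preserves $\cF_n$ because it only removes boxes. By Lemma~\ref{lem:Vn} it preserves $V_n$, so $P_k$ preserves $\ker\varphi_n=V_n^\perp$.

The matrices $Y^{-rk}$ and $Y_x^j$ commute. So their commutator on $\sS_a$ is a scalar, and for degree reasons it is zero unless $j=rk$. We have $Y_x^{rk}=t^kY^{rk}$ with $t=\prod_ix_i$, and $[p_{rk}^\perp,p_{rk}]=rk$. It follows that $p_{rk}^\perp g(x)=g(x)(p_{rk}^\perp+t^k)$ on $\sS_a$. Therefore
\begin{equation}\label{eq:MN}
\varphi_n(p^{(b)}_{rk}f)=(t_1^k+\dots+t_n^k)\,\varphi_n(f)\qquad(f\in\cF,\ 1\le b\le d).
\end{equation}
This is the loop Murnaghan--Nakayama rule of Ross \cite{Ro}. Summing over $b$ completes the proof of Theorem~\ref{thm:basis}(ii). In particular, $N_n$ is stable under multiplication by symmetric polynomials in $t_1,\dots,t_n$.

We turn to (iii). Set $\alpha^{n+1}=0$, and call $\ba\in\cC_n$ \emph{reduced} if $\alpha^k-\alpha^{k+1}$ has a zero coordinate for every $1\le k\le n$. Let $\delta^{(k)}=(\delta,\dots,\delta,0,\dots,0)$, with $k$ copies of $\delta$. The cyclic inequalities defining $J$ are invariant under translation by $\delta$. So every element of $\cC_n$ is uniquely of the form $\ba+\sum_kj_k\delta^{(k)}$ with $\ba$ reduced and $j_k\ge0$.

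If $e_k$ is the $k$-th elementary symmetric polynomial, then
\[
\prod_{k=1}^ne_k(t_1,\dots,t_n)^{j_k}\cdot S_{\ba}=x^{\ba+\sum_kj_k\delta^{(k)}}+\text{lower terms}.
\]
These products, with $\ba$ reduced, are linearly independent. By (i) they form a basis of $N_n$, so $N_n$ is free on the reduced $S_{\ba}$.

A reduced multichain is determined by the classes of $\alpha^1,\dots,\alpha^n$ modulo $\Z\delta$, and these classes may be chosen arbitrarily. The map $\alpha\mapsto(\alpha_i+c_{i+1}-\alpha_{i+1})_i$ identifies the classes with the $r$-tuples of nonnegative integers of sum $d$. There are $\binom{d+r-1}{d}$ such tuples. This proves Theorem~\ref{thm:basis}(iii).

\subsection{Proof for the exactness}

For a weakly decreasing sequence $\nu$ and an integer $k\ge0$, let $\nu\cup k$ be the weakly decreasing sequence obtained by inserting $k$. Parts equal to zero are retained. On sequences of a fixed length, the map $\nu\mapsto\nu\cup k$ is strictly increasing for the lexicographic order.

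Let $(v_{\ba})_{\ba\in\cC_n}$ be the basis of $V_n$ dual to $(S_{\ba})$. Let $h_k\colon V_{n-1}\to V_n$ be the transpose of $\rho_k$.

\begin{Lemma}\label{lem:insert}
For $\ba\in\cC_{n-1}$ and $k\ge0$ we have
\[
h_kv_{\ba}\in\sum_{\ba'}v_{\ba'}+\sum_{\mu(\ba'')>\mu(\ba)\cup k}\C v_{\ba''},
\]
where $\ba'$ runs over the multichains obtained from $\ba$ by inserting one element of rank~$k$.
\end{Lemma}

\begin{proof}
The coefficient of $v_{\ba'}$ in $h_kv_{\ba}$ is the coefficient of $S_{\ba}$ in $\rho_k(S_{\ba'})$. Let $\ba'\in\cC_n$ be arbitrary, and put $\bl=\bl(\ba')$ and $\lambda=\sum_b\lambda^b=\mu(\ba')$. By Pieri's rule,
\[
\rho_k(S_{\ba'})=\sum_{\bn}\varphi_{n-1}(s_{\bn}).
\]
The sum is over the tuples $\bn$ of partitions with at most $n-1$ parts such that
\begin{equation}\label{eq:interlace}
\lambda^b_i\ge\nu^b_i\ge\lambda^b_{i+1}\quad(1\le b\le d,\ 1\le i<n),\qquad \sum_b(|\lambda^b|-|\nu^b|)=k.
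\end{equation}

Fix such a tuple and put $\nu=\sum_b\nu^b$. Summing \eqref{eq:interlace} over $b$ gives $\lambda_i\ge\nu_i\ge\lambda_{i+1}$. Hence, with $\nu_n=0$,
\[
\lambda_1+\dots+\lambda_j\ge\max\big(\nu_1+\dots+\nu_j,\ k+\nu_1+\dots+\nu_{j-1}\big)\qquad(1\le j\le n).
\]
The right side is the $j$-th partial sum of $\nu\cup k$, so $\lambda\ge\nu\cup k$. If $S_{\ba}$ occurs in $\varphi_{n-1}(s_{\bn})$, then $\nu\ge\mu(\ba)$ by \eqref{eq:straight}. Thus
\[
\mu(\ba')=\lambda\ge\nu\cup k\ge\mu(\ba)\cup k .
\]

Suppose that equality holds throughout, with $k$ inserted in position $j$. Then $\nu_i=\lambda_i$ for $i<j$, and $\nu_i=\lambda_{i+1}$ for $i\ge j$. By \eqref{eq:interlace}, the same equalities hold in each component. So $\bn$ is obtained from $\bl$ by deleting the $j$-th part of every $\lambda^b$. This is the tuple attached to $\ba'$ with its $j$-th term deleted. Hence $\varphi_{n-1}(s_{\bn})$ is the basis element indexed by that multichain, which must be $\ba$.

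Conversely, if $\ba'$ has a term of rank $k$, deleting it gives a tuple that satisfies \eqref{eq:interlace}. Terms of equal rank in a multichain are equal, so this tuple is unique. The coefficient is therefore $1$, as claimed.
\end{proof}

The dual of $(C^\bullet,\partial)$ is the Koszul complex of the commuting operators $h_0,h_1,\dots$ on $\bigoplus_nV_n$, in the component of index $n$. Its $j$-th term has the basis
\[
\eta_{k_1}\wedge\dots\wedge\eta_{k_j}\otimes v_{\ba}\qquad(k_1>\dots>k_j\ge0,\ \ba\in\cC_{n-j}),
\]
where $\eta_k$ is dual to $z^k$. Give this basis vector the label $\mu(\ba)\cup k_1\cup\dots\cup k_j$.

By Lemma~\ref{lem:insert}, the differential does not decrease labels, so they define a filtration. This filtration is finite in each degree. The label-preserving part of $h_k$ is multiplication by $\vartheta_k$, under the identification $v_{\ba}\mapsto\ba\in\C[J]$. So the associated graded complex is a component of the Koszul complex in Lemma~\ref{lem:face}.

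It follows that $H^j(C^\bullet)=0$ for $j>0$. By definition $H^0(C^\bullet)=N_n^+$. Finally, $\ch\bigwedge^j\C[z]=q^{\binom j2}/(q;q)_j$, so \eqref{eq:R} gives $\ch N_n^+=R_{n,c}(q)$. This proves Theorem~\ref{thm:exact}.

\subsection{Proof for the freeness}

We regard an element of $\cA$ as a function of complex numbers $y_{b,j}$ $(1\le b\le d,\ 1\le j\le n)$ by means of $P_k=\sum_{b,j}y_{b,j}^k$. Call the array $(y_{b,j})$ \emph{admissible} if $y_{b,j}^r$ is independent of $b$ for every $j$.

\begin{Lemma}\label{lem:param}
Let $p$ be a prime and $m=m(p)$. There are homogeneous elements $\theta_1,\dots,\theta_n\in\cA$ of degrees $m,2m,\dots,nm$ whose only common admissible zero is the zero array.
\end{Lemma}

\begin{proof}
Write an admissible array as $y_{b,j}=\zeta_{b,j}y_j$ with $\zeta_{b,j}^r=1$. If $p\nmid r/\ell$, then $m=r$, and we may take $\theta_k=P_{rk}=d\sum_jy_j^{rk}$.

Suppose that $p\mid r/\ell$. Write $r=r'p^{s}$ and $d=d'p^e$, with $r'$ and $d'$ prime to $p$. Then $e<s$ and $m=r'p^e$. Let $\theta_k$ be the coefficient of $w^{kp^e}$ in
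\[
E(w)=\prod_{b,j}(1+wy_{b,j}^{r'}).
\]
By Newton's identities, $\theta_k$ is a polynomial in $P_{r'},P_{2r'},\dots$, and it has degree $km$.

Fix the roots of unity $\zeta_{b,j}$, and assume that $\theta_1=\dots=\theta_n=0$ has a nonzero solution $(y_j)$. The equations are homogeneous with algebraic coefficients, so there is a nonzero solution in $\overline{\mathbb Q}^{\,n}$. Choose a valuation of $\overline{\mathbb Q}$ above $p$. Rescale the solution so that every $y_j$ is integral and some $y_j$ is a unit.

Each $\zeta_{b,j}^{r'}$ is a root of unity of $p$-power order, so it reduces to $1$ in the residue field. Hence the reduction of $E(w)$ is
\[
\prod_j(1+w\bar y_j^{\,r'})^d=f(w^{p^e})^{d'},\qquad\text{where}\quad f(w)=\prod_{j=1}^n(1+w\bar y_j^{\,m}).
\]
The equations give $f^{d'}\equiv1\pmod{w^{n+1}}$. Since $f(0)=1$ and $d'$ is invertible in the residue field, we get $f\equiv1\pmod{w^{n+1}}$. As $\deg f\le n$, this forces $f=1$. Then every $\bar y_j$ is zero, which is a contradiction.
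\end{proof}

Fix $\theta_1,\dots,\theta_n$ as in the lemma. We claim that every $C^j$ is free of finite rank over $\C[\theta]=\C[\theta_1,\dots,\theta_n]$.

We first prove finite generation. Let $B_{n-j}$ be the quotient of the ring $\cF$ by the ideal generated by the following elements:
\begin{itemize}
\item the elementary symmetric functions $e_i$ with $i>n-j$, in each tensor factor;
\item the differences $p_{rk}^{(b)}-p_{rk}^{(b')}$.
\end{itemize}
The first set generates the span of the $s_{\bl}$ having a component with more than $n-j$ parts, and this span is killed by $\varphi_{n-j}$. The ideal generated by the second set is killed by $\varphi_{n-j}$ because of \eqref{eq:MN}. So $N_{n-j}$ is a quotient of $B_{n-j}$ as an $\cA$-module.

The alternating polynomials form a free module of rank one over the symmetric polynomials. Hence, up to a shift of degree, $C^j$ is a quotient of the $\cA$-module
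\[
B=B_{n-j}\otimes\C[z_1,\dots,z_j]^{\mathfrak S_j}.
\]
Here $\cA$ acts through the ring homomorphism $P_k\mapsto P_k\otimes1+1\otimes d\sum_iz_i^k$.

The ring $B$ is a finitely generated graded algebra. A point of its spectrum consists of a multiset $\{z_1,\dots,z_j\}$ together with $d$ multisets $\{y_{b,1},\dots,y_{b,n-j}\}$ that have the same multiset of $r$-th powers. Reorder the latter, and put $y_{b,n-j+i}=z_i$ for all $b$. This gives an admissible array on which $P_k$ takes the same value as at the given point. By Lemma~\ref{lem:param}, the $\theta_k$ vanish simultaneously only at the origin of the spectrum. Thus $B$, and hence $C^j$, is finitely generated over $\C[\theta]$.

By Theorem~\ref{thm:basis}(iii), $C^j$ is free of finite rank over
\[
\C[t_1,\dots,t_{n-j}]^{\mathfrak S_{n-j}}\otimes\C[z_1,\dots,z_j]^{\mathfrak S_j},
\]
which is a polynomial ring in $n$ variables. Its action commutes with that of $\cA$, by Theorem~\ref{thm:basis}(ii). The claim now follows from Lemma~\ref{lem:CM}.

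In particular $N_n=C^0$ is free over $\C[\theta]$. In the exact sequence of Theorem~\ref{thm:exact}, all the terms $C^0,\dots,C^n$ are free, so the sequence splits over $\C[\theta]$. Therefore $N_n^+$ is a finitely generated graded projective $\C[\theta]$-module, and so it is free. This proves Theorem~\ref{thm:free}.

\end{document}
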